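\documentclass[11pt,a4paper]{article}

\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}

\title{The Sharp Mutual Information Bound for Binary Pairs\\ at Every Input Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the largest mutual information of a binary pair $(W,Z)$
with a given input probability $s=\Pr(W=1)$ and a given strong data
processing constant $s^*(W;Z)$. With $H$ denoting binary entropy,
\[
 I(W;Z)\le H(s)-H\!\left(\frac{1-\sqrt{1-4s(1-s)(1-s^*(W;Z))}}2\right).
\]
The bound is attained for all values of the two parameters. A dependent
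pair attains it exactly when the channel from $Z$ to $W$ is binary
symmetric. Maximizing over $s$ gives the inequality conjectured by
Anantharam, Gohari, Kamath, and Nair and recently proved by Guo, and the
new bound is strictly smaller for every dependent pair with a biased
input. The proof places both posterior probabilities on one supporting
line of an entropy curve, and uses a comparison of third moments to show
that a relaxation of the curve stays below that line. We also give a bound
for arbitrary finite alphabets, which is sharp for every output law when
$1/s^*$ is an integer.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The strong data processing constant of a pair $(W,Z)$ measures how much of
a change in the input law can be seen at the output. It is defined by
\[
 s^*(W;Z)=\sup_{Q_W\ne P_W}\frac{D(Q_Z\Vert P_Z)}{D(Q_W\Vert P_W)},
\]
where $Q_Z$ is the image of $Q_W$ under the channel $P_{Z\mid W}$.
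Ahlswede and G\'acs~\cite{ahlswede-gacs} related this constant to
hypercontractivity, and Anantharam, Gohari, Kamath, and
Nair~\cite{agkn-envelope} described it through mutual information and
convex envelopes. It always satisfies $I(W;Z)\le s^*(W;Z)H(W)$, with
equality for erasure channels. An erasure channel with a binary input
needs three output symbols, so a better bound can be expected when both
variables are binary.

Anantharam et al.~\cite[Conjecture~4]{allerton} conjectured, and
Guo~\cite[Theorem~2.1]{guo} recently proved, that binary pairs satisfy
\begin{equation}
 I(W;Z)\le\phi\bigl(s^*(W;Z)\bigr),\qquad
 \phi(\lambda)=\log2-H\!\left(\frac{1-\sqrt\lambda}2\right).
 \label{eq:guo}
\end{equation}
Among dependent pairs, only the doubly symmetric binary source (DSBS)
attains \eqref{eq:guo}. The right side does not depend on the input law,
and for a strongly biased input it exceeds even $s^*(W;Z)H(W)$. Here we
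find the optimal bound for each input law. With $s=\Pr(W=1)$, it is
\begin{equation}
 I(W;Z)\le\Psi\bigl(s,s^*(W;Z)\bigr),\qquad
 \Psi(s,\lambda)=H(s)-H\!\left(\frac{1-\sqrt{1-4s(1-s)(1-\lambda)}}2\right).
 \label{eq:intro-main}
\end{equation}
We have $\Psi(1/2,\lambda)=\phi(\lambda)$, and
$\Psi(s,\lambda)<\min\{\phi(\lambda),\lambda H(s)\}$ for all
$s,\lambda\in(0,1)$ with $s\ne1/2$.

The function $\Psi$ already occurs in the proof of
\cite[Proposition~7.2]{guo}. There Jensen's inequality gives
$I(W;Z)\le\Psi(s,\eta)$, where $\eta$ is the maximum of $s^*$ over all
input laws of the channel. For a nontrivial channel with positive entries,
$\eta$ is strictly larger than $s^*(W;Z)$ at every input law but
one~\cite[Section~4.2]{guo}. Thus \eqref{eq:intro-main} strengthens both
this estimate and \eqref{eq:guo}. For example, take $s=1/5$ and a binary
symmetric channel with crossover probability $1/4$. In nats,
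\[
 I(W;Z)\approx0.0851,\qquad \Psi(s,s^*)\approx0.0857,\qquad
 \Psi(s,\eta)\approx0.0964,\qquad \phi(s^*)\approx0.1162.
\]

The conjecture in~\cite{allerton} arose from the problem of maximizing the
mutual information between two Boolean functions of a memoryless DSBS,
which was solved by Pichler, Piantanida, and Matz~\cite{ppm}. Proofs of the
stronger Courtade--Kumar conjecture appeared in
2026~\cite{chen-et-al,ky-tran,mahdavifar-beirami,kramer-saglam}, and the one
by Kramer and Saglam includes a refinement that depends on the bias.
Those results concern a uniform source under symmetric noise.
Inequality \eqref{eq:intro-main} gives a bias-dependent bound for two
Boolean functions of any finite memoryless source; see
Section~\ref{sec:conclusion}.

Our proof does not use \eqref{eq:guo}. Like the arguments
in~\cite{witsenhausen-wyner,agkn-envelope,guo}, it works with supporting
tangents of a difference of entropies. We apply them to the posterior
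probabilities of a fixed pair, and we test $s^*$ at just one alternative
input. This input is chosen so that the two posteriors are the contact
points of a common tangent. We then relax the curve by allowing the
posterior variance to vary, and show that the relaxed curve remains below
the tangent between the contacts.

\section{Problem Setting}
\label{sec:setup}

Write $\bar x=1-x$. All logarithms are natural, and
\[
 H(x)=-x\log x-\bar x\log\bar x,\qquad
 D(x\Vert y)=x\log\frac xy+\bar x\log\frac{\bar x}{\bar y}.
\]
For a pair $(W,Z)$ with values in $\{0,1\}^2$, let
\[
 s=\Pr(W=1),\qquad S=s^*(W;Z),\qquad P=\Pr(W=1\mid Z).
\]
We assume $0<s<1$. Then $\E P=s$ and $I(W;Z)=H(s)-\E H(P)$.
We will regard binary entropy as a function of the variance:
\[
 h(t)=H\!\left(\frac{1-\sqrt{1-4t}}2\right),\qquad 0\le t\le\frac14.
\]
Thus $h(x\bar x)=H(x)$ and
$\Psi(s,\lambda)=h(s\bar s)-h((1-\lambda)s\bar s)$.

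\begin{theorem}
\label{thm:main}
Every binary pair satisfies $I(W;Z)\le\Psi(s,S)$. Equivalently,
\begin{equation}
 H(W\mid Z)\ge h\bigl((1-S)s\bar s\bigr).
 \label{eq:main}
\end{equation}
Equality holds if and only if $W$ and $Z$ are independent or
$W=Z\oplus N$ for a bit $N$ independent of $Z$. For every $s\in(0,1)$ and
$\lambda\in[0,1]$, some pair with input probability $s$ and $S=\lambda$
attains equality.
\end{theorem}

We use the following properties of $h$ throughout.

\begin{lemma}
\label{lem:scalar}
The function $h$ is smooth on $(0,1/4]$, with $h'>0$, $h''<0$, and
$h'(0+)=\infty$. It satisfies
\begin{equation}
 (1-4t)h''(t)=2h'(t)-\frac1t.
 \label{eq:ode}
\end{equation}
Both $th'(t)$ and $th''(t)$ are strictly increasing.
\end{lemma}

\begin{lemma}
\label{lem:divergence}
Let $0<p<1$ and $0\le r\le1$, and put $T=p\bar p$ and $t=r\bar r$. Then
\begin{align}
 D(r\Vert p)&\ge h'(T)(r-p)^2,
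 \label{eq:pinsker}\\
 D(r\Vert p)\,D(\bar r\Vert p)&\le h'(T)\left(t\log\frac tT-t+T\right).
 \label{eq:product}
\end{align}
Equality holds in \eqref{eq:pinsker} when $r=\bar p$.
\end{lemma}

Inequality \eqref{eq:pinsker} is the binary case of the refined Pinsker
inequality of Ordentlich and Weinberger~\cite{ordentlich-weinberger}.
Both lemmas are proved in Appendix~\ref{app:scalar}.

For $0<\lambda\le1$, the monotonicity of $th'(t)$ shows that
$h(t)-h((1-\lambda)t)$ is strictly increasing in $t$. Hence
$\Psi(s,\lambda)$ is strictly increasing in $s\bar s$, and
$\Psi(s,\lambda)<\phi(\lambda)$ for $s\ne1/2$. Theorem~\ref{thm:main}
therefore contains \eqref{eq:guo} and its equality cases. Strict concavity
of $h$ gives $\Psi(s,\lambda)<\lambda H(s)$ for $0<\lambda<1$.

\subsection{Why it is enough to treat \texorpdfstring{$p_0+p_1\le1$}{p0+p1<=1}}
\label{sec:reduction}

An independent pair has $S=0$ and gives equality in \eqref{eq:main}.
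For a dependent pair, $P$ takes exactly two values $p_0<s<p_1$.
Replacing $W$ by $1-W$ changes these values to $\bar p_1<\bar p_0$ and
leaves both sides of \eqref{eq:main} unchanged. We may therefore assume
\[
 0\le p_0<s<p_1,\qquad p_0+p_1\le1.
\]
The condition $p_0+p_1=1$ says exactly that $W\oplus Z$ is independent of
$Z$. That case is treated in Section~\ref{sec:symmetric}. Our main task is
to prove strict inequality in \eqref{eq:main} when $p_0+p_1<1$.

\section{The proof strategy: one test input and one supporting line}
\label{sec:strategy}

For a parameter $\xi\ge0$, define
\[
 G(p)=\bar p\,\xi\log\xi+p(1+\xi)\log(1+\xi)-(p+\xi)\log(p+\xi),
 \qquad 0\le p\le1.
\]
For $0<p<1$, also define
\[
 r(p)=\frac{p(1+\xi)}{p+\xi}\in(p,1],\qquad w(p)=\frac{G(p)}{p\bar p}.
\]
Substitution gives $G(p)=(p+\xi)D(r(p)\Vert p)$. Writing $r=r(p)$, we have
\begin{equation}
 r-p=\frac{p\bar p}{p+\xi},\qquad w(p)=\frac{D(r\Vert p)}{r-p}>0.
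 \label{eq:r-and-w}
\end{equation}

Let $Q_W$ be the Bernoulli law with parameter $r(s)$. Its density with
respect to $P_W$ is $(W+\xi)/(s+\xi)$, so the density of $Q_Z$ with respect
to $P_Z$ is $(P+\xi)/(s+\xi)$. It follows that
$G(s)-\E G(P)=(s+\xi)D(Q_Z\Vert P_Z)$, and hence
\begin{equation}
 1-\frac{\E G(P)}{G(s)}=\frac{D(Q_Z\Vert P_Z)}{D(Q_W\Vert P_W)}\le S.
 \label{eq:test}
\end{equation}
We choose $\xi$ as follows.

\begin{lemma}[A common tangent at the posteriors]
\label{lem:tangent}
Let $0\le p_0<p_1$ and $p_0+p_1<1$. There are $\xi\ge0$, $a>0$, and an
affine function $L$ such that the curve $F=H-aG$ satisfies
\[
 F\le L\ \text{ on }[0,1],\qquad F(p_0)=L(p_0),\qquad F(p_1)=L(p_1).
\]
Moreover, $\xi=0$ if $p_0=0$.
\end{lemma}

The construction is in Appendix~\ref{app:tangent}. Since
$F(p)=h(p\bar p)-ap\bar p\,w(p)$, the \emph{relaxed curve}
\begin{equation}
 K(p)=\max_{0\le T\le p\bar p}\bigl\{h(T)-aTw(p)\bigr\},\qquad 0<p<1,
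 \label{eq:relaxed}
\end{equation}
lies on or above $F$. It satisfies $0\le K\le H$, so it extends continuously
to $[0,1]$ with $K(0)=K(1)=0$. We will prove that nevertheless
\begin{equation}
 K(p)<L(p)\qquad\text{for }p_0<p<p_1.
 \label{eq:goal}
\end{equation}
Taking $p=s$ and $T=(1-S)s\bar s$, and using \eqref{eq:test}, will then give
\eqref{eq:main}. Section~\ref{sec:shape} shows that $K$ is convex on at most
one interval. Section~\ref{sec:contacts} shows that $K$ still touches $L$ at
$p_0$ and $p_1$, and deduces \eqref{eq:goal}.

\section{The shape of the relaxed curve}
\label{sec:shape}

In this section, $\xi\ge0$ and $a>0$ are arbitrary. Put
\[
 p_*=\sqrt{\xi(1+\xi)}-\xi\in[0,1/2).
\]
Since $p+r(p)-1=(p^2+2\xi p-\xi)/(p+\xi)$, this quantity has the sign of
$p-p_*$.

\begin{proposition}
\label{prop:shape}
The function $K$ is continuously differentiable on $(0,1)$. There are
$0\le\alpha\le p_*\le\beta\le1$ such that $K'$ is strictly decreasing on
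$(0,\alpha)$, strictly increasing on $(\alpha,\beta)$, and strictly
decreasing on $(\beta,1)$.
\end{proposition}

\subsection{The derivatives of \texorpdfstring{$w$ and $h$}{w and h} are moments of one family}

For $0<p<r\le1$, let
\[
 M_j(p,r)=\int_p^r(x-p)^j\,\frac{r-x}{x\bar x}\,dx,\qquad
 \chi(p,r)=\frac{2M_0M_2}{M_1^2},\qquad
 \omega(p,r)=\frac{3M_1M_3}{2M_2^2}.
\]
For $0<T\le1/4$, let
\[
 \chi_0(T)=-\frac{h'(T)}{Th''(T)}>0,\qquad
 \omega_0(T)=3+\frac{Th'''(T)}{h''(T)}.
\]

\begin{lemma}
\label{lem:moments}
\leavevmode
\begin{enumerate}
\item[(i)] For $0<p<1$,
\begin{equation}
 w(p)=\int_0^\infty\frac{z\,dz}{(z+\xi)(z+\xi+1)(z+\xi+p)}.
 \label{eq:w-integral}
\end{equation}
In particular, $w'<0<w''$. With the moments evaluated at $(p,r(p))$,
\[
 -\frac{w'}{w}=\frac{M_1}{p\bar p\,M_0},\qquad
 \frac{ww''}{(w')^2}=\chi,\qquad
 \frac{w'w'''}{(w'')^2}=\omega.
\]
\item[(ii)] For $0<\delta<1/2$ and $T=\delta\bar\delta$,
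\[
 \frac{M_1(\delta,\bar\delta)}{M_0(\delta,\bar\delta)}=\frac{1-2\delta}{\chi_0(T)},\qquad
 \chi(\delta,\bar\delta)=\chi_0(T),\qquad
 \omega(\delta,\bar\delta)=\omega_0(T).
\]
\item[(iii)] For fixed $p$, the ratio $M_1/M_0$ is strictly increasing in $r\in(p,1]$.
\end{enumerate}
\end{lemma}

The calculations are in Appendix~\ref{app:moments}. The next lemma compares
a general interval $[p,r]$ with a symmetric one. Its proof uses the
classical method of comparing moments by counting sign changes; see Karlin
and Novikoff~\cite{karlin-novikoff}.

\begin{lemma}
\label{lem:comparison}
Let $0<p<r\le1$ with $p+r\ne1$, and let $0<\delta<1/2$. If
$\chi(p,r)=\chi(\delta,\bar\delta)$, then
$\omega(p,r)-\omega(\delta,\bar\delta)$ is nonzero and has the sign of
$1-p-r$.
\end{lemma}

\begin{proof}
Let $X$ have density $(r-x)/(M_0x\bar x)$ on $(p,r)$, and put
$V=(X-p)M_0/M_1$. Then
\[
 \E V=1,\qquad \E V^2=\frac\chi2,\qquad \E V^3=\frac{\chi^2\omega}6.
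\]
The variable $V$ ranges over $(0,R)$, where $R=(r-p)M_0/M_1$. Moreover,
\[
 \frac{M_1^2}{M_0}(R-\chi)=(r-p)M_1-2M_2
 =\int_p^r(p+r-2x)\frac{(x-p)(r-x)}{x\bar x}\,dx.
\]
Pair each $x<(p+r)/2$ with $y=p+r-x$. Since
$y\bar y-x\bar x=(y-x)(1-p-r)$, the integral has the sign of $1-p-r$.
In particular, the same construction for $(\delta,\bar\delta)$ has right
endpoint exactly $\chi$.

We thus have two variables with the same first two moments and different
right endpoints. The one coming from $(p,r)$ has the larger endpoint exactly
when $p+r<1$. It remains to show that the larger endpoint gives the
strictly larger third moment.

Call the endpoints $R_-<R_+$. The corresponding densities have the form
\[
 f_\pm(v)=\frac{R_\pm-v}{A_\pm(v)}\quad\text{on }(0,R_\pm),
\]
and vanish elsewhere, where $A_\pm$ is a quadratic polynomial positive on
$[0,R_\pm)$. The difference $f_+-f_-$ is positive on $(R_-,R_+)$.
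On $(0,R_-)$ it has the sign of
\[
 \Pi(v)=(R_+-v)A_-(v)-(R_--v)A_+(v).
\]
This polynomial has degree at most three. It is nonzero, because both
densities have total mass one. Also $\Pi(R_-)\ge0$, so $f_+-f_-$ can change
sign at $R_-$ only if $\Pi(R_-)=0$. Every sign change of $f_+-f_-$ is
therefore a root of $\Pi$, and there are at most three.

Let $v_1<\dots<v_k$ be the sign changes. As the last sign is positive,
\[
 \int_0^{R_+}\bigl(f_+(v)-f_-(v)\bigr)\prod_{i=1}^k(v-v_i)\,dv>0.
\]
The moments of orders $0,1,2$ agree. Hence $k=3$, and this integral is the
difference of the third moments.
\end{proof}

\subsection{The relaxation changes the curve on one interval}
\label{sec:active}

Define
\[
 b(p)=\frac{h'(p\bar p)}{w(p)},\qquad
 \mathcal O=\{p\in(0,1):b(p)<a\}.
\]
The expression maximized in \eqref{eq:relaxed} is strictly concave in $T$.
For $p\notin\mathcal O$, its maximizer is $T=p\bar p$, so $K(p)=F(p)$.
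For $p\in\mathcal O$, the maximizer $T=T(p)\in(0,p\bar p)$ is the smooth
solution of
\begin{equation}
 h'(T)=aw(p).
 \label{eq:stationary}
\end{equation}

By Lemma~\ref{lem:moments}(i),
\[
 p\bar p\,(\log b)'(p)
 =\frac{M_1(p,r(p))}{M_0(p,r(p))}-\frac{1-2p}{\chi_0(p\bar p)}.
\]
For $p\ge1/2$, this is positive. For $p<1/2$, parts (ii) and (iii) of that
lemma show that it has the sign of $r(p)-\bar p$. Thus $b$ is strictly
decreasing on $(0,p_*)$ and strictly increasing on $(p_*,1)$. Consequently,
\[
 \mathcal O=(u,v)\qquad\text{for some }0\le u\le p_*\le v\le1,
\]
where $u=v=p_*$ if $\mathcal O$ is empty.

On $\mathcal O$, equation \eqref{eq:stationary} gives $K'=-aTw'$. On the
other hand,
\[
 F'(p)=(1-2p)\bigl[h'(p\bar p)-aw(p)\bigr]-ap\bar p\,w'(p).
\]
At a boundary point of $\mathcal O$ inside $(0,1)$, the bracket vanishes
and $T$ tends to $p\bar p$. The two derivatives therefore agree there, and
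$K$ is continuously differentiable.

\subsection{The sign of the curvature}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
For $p\notin\mathcal O$, relations \eqref{eq:r-and-w} and
\eqref{eq:pinsker} give
\begin{equation}
 a\le b(p)\le\frac1{r(p)-p}=\frac{p+\xi}{p\bar p}.
 \label{eq:b-bound}
\end{equation}
Thus the second derivative
\begin{equation}
 F''(p)=\frac a{p+\xi}-\frac1{p\bar p}
 \label{eq:F-curvature}
\end{equation}
is nonpositive outside $\mathcal O$. It has at most two zeros, so $K'=F'$ is
strictly decreasing on $(0,u)$ and on $(v,1)$.

Now let $p\in\mathcal O$. Evaluate $\chi,\omega$ at $(p,r(p))$ and
$\chi_0,\omega_0$ at $T(p)$. Differentiating \eqref{eq:stationary} gives
$T'/T=-\chi_0w'/w$, and therefore
\[
 K''=-aT'w'-aTw''=aT\,\frac{(w')^2}{w}\,(\chi_0-\chi).
\]
Logarithmic differentiation of $\chi_0=-h'/(Th'')$ and
$\chi=ww''/(w')^2$ with respect to $p$ yields
\[
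 (\log\chi_0)'=\frac{w'}w\bigl[1+\chi_0(\omega_0-2)\bigr],\qquad
 (\log\chi)'=\frac{w'}w\bigl[1+\chi(\omega-2)\bigr].
\]
At a zero of $\chi_0-\chi$, we obtain
\[
 (\chi_0-\chi)'=-\frac{w'}w\,\chi^2\,(\omega-\omega_0).
\]
Write $T(p)=\delta\bar\delta$ with $0<\delta<1/2$. By
Lemmas~\ref{lem:moments}(ii) and~\ref{lem:comparison}, this derivative is
positive if $p<p_*$ and negative if $p>p_*$.

Hence $K''$ has at most one zero in $(u,p_*)$, where it passes from negative
to positive. It has at most one zero in $(p_*,v)$, where it passes from
positive to negative. So there are $\alpha\in[u,p_*]$ and $\beta\in[p_*,v]$
with $K''<0$ on $(u,\alpha)\cup(\beta,v)$ and $K''>0$ on
$(\alpha,\beta)\setminus\{p_*\}$. Continuity of $K'$ joins these intervals
to $(0,u)$ and $(v,1)$, which proves the proposition.
\end{proof}

\section{Why the relaxed curve stays below the supporting line}
\label{sec:contacts}

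Let $p_0,p_1,\xi,a$, and $L$ be as in Lemma~\ref{lem:tangent}.

\begin{lemma}
\label{lem:contacts}
If $p\in\{p_0,p_1\}$ and $p>0$, then $K(p)=L(p)$ and $K'(p)=L'$.
\end{lemma}

\begin{proof}
We have $0<p<1$, and $L$ is tangent to $F$ at $p$. By
Section~\ref{sec:active}, it suffices to prove $a\le b(p)$. Put $r=r(p)$,
$T=p\bar p$, and $t=r\bar r$.

Suppose first that $r=\bar p$. Equality in \eqref{eq:pinsker} gives
$b(p)=(p+\xi)/T$. Since $F\le L$ forces $F''(p)\le0$, equation
\eqref{eq:F-curvature} gives $a\le b(p)$.

Now suppose that $r\ne\bar p$. For every $x\in[0,1]$,
\[
 0\le L(x)-F(x)
 =D(x\Vert p)-a\left[(x+\xi)\log\frac{x+\xi}{p+\xi}-(x-p)\right].
\]
Take $x=\bar r$. By \eqref{eq:r-and-w},
\[
 \frac{\bar r+\xi}{p+\xi}=1+\frac{(\bar r-p)(r-p)}T=\frac tT.
\]
The bracket therefore equals $(t\log(t/T)-t+T)/(r-p)$. Inequality
\eqref{eq:product} now gives
\[
 D(\bar r\Vert p)
 \ge a\,\frac{D(r\Vert p)D(\bar r\Vert p)}{(r-p)h'(T)}
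 =\frac a{b(p)}\,D(\bar r\Vert p).
\]
Since $D(\bar r\Vert p)>0$, we again have $a\le b(p)$.
\end{proof}

\begin{proposition}
\label{prop:below}
For $p_0<p<p_1$, we have $K(p)<L(p)$.
\end{proposition}

\begin{proof}
The function $K-L$ vanishes at $p_0$ and $p_1$. This follows from
Lemma~\ref{lem:contacts} and, when $p_0=0$, from $K(0)=0=F(0)$. By Rolle's
theorem, it has a critical point $z\in(p_0,p_1)$.

By Proposition~\ref{prop:shape}, each of the intervals $[0,\alpha]$,
$[\alpha,\beta]$, $[\beta,1]$ contains at most one critical point of $K-L$
lying in $(0,1)$. If $p_0>0$, then $p_0,z,p_1$ are three such points.
If $p_0=0$, then $\xi=0$, so $\alpha=p_*=0$; only two intervals remain, and
$z,p_1$ are two such points. In both cases there are no other critical
points, and $p_1>\beta$.

A zero of $K-L$ in $(p_0,p_1)$ would produce two critical points in that
interval. Hence $K-L$ has constant sign there. It is strictly concave near
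$p_1$, where its value and derivative vanish, so the sign is negative.
\end{proof}

\section{The remaining case: a symmetric backward channel}
\label{sec:symmetric}

For channels with positive entries, $p_0+p_1=1$ is the merging-contact case
of~\cite{guo}. We compute its coefficient in the present coordinates.

\begin{lemma}
\label{lem:symmetric}
If $p_0=\delta$ and $p_1=\bar\delta$ with $0\le\delta<1/2$, then
$(1-S)s\bar s=\delta\bar\delta$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $Z$ determines $W$ and $S=1$. Otherwise let $\xi>0$.
Since $P\bar P=\delta\bar\delta$, the divergence ratio in \eqref{eq:test} is
\[
 1-\frac{\delta\bar\delta}{s\bar s}\cdot\frac{\E w(P)}{w(s)}
 \le1-\frac{\delta\bar\delta}{s\bar s},
\]
by convexity of $w$. As $\xi$ ranges over $(0,\infty)$, the test input $r(s)$
ranges over $(s,1)$. Relabeling $W$ gives the same bound for test inputs in
$(0,s)$, and continuity covers $0$ and $1$. Finally, \eqref{eq:w-integral}
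shows that $w(P)/w(s)\to1$ as $\xi\to\infty$, so the bound is the supremum.
\end{proof}

\section{Completion of the proof}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:reduction}, we may take a dependent pair with
$p_0+p_1\le1$. If $p_0+p_1=1$, then $H(W\mid Z)=h(p_0\bar p_0)$, and
Lemma~\ref{lem:symmetric} gives equality in \eqref{eq:main}.

If $p_0+p_1<1$, choose $\xi,a,L$ by Lemma~\ref{lem:tangent}. Both values of
$P$ are contacts, so
\[
 L(s)=\E L(P)=\E H(P)-a\,\E G(P).
\]
Use $T=(1-S)s\bar s$ in \eqref{eq:relaxed}, followed by
Proposition~\ref{prop:below} and \eqref{eq:test}:
\begin{align*}
 h\bigl((1-S)s\bar s\bigr)
 &\le K(s)+a(1-S)G(s)\\
 &<\E H(P)-a\bigl[\E G(P)-(1-S)G(s)\bigr]\\
 &\le H(W\mid Z).
\end{align*}
This proves \eqref{eq:main} and its equality conditions.

It remains to realize a given $(s,\lambda)$. For $\lambda=0$, take an
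independent pair. For $\lambda>0$, let $\delta<\min\{s,\bar s\}$ solve
$\delta\bar\delta=(1-\lambda)s\bar s$. Take independent bits $Z,N$ with
\[
 \Pr(Z=1)=\frac{s-\delta}{1-2\delta},\qquad \Pr(N=1)=\delta,
\]
and set $W=Z\oplus N$. Then $\Pr(W=1)=s$, and Lemma~\ref{lem:symmetric}
gives $S=\lambda$.
\end{proof}

\section{Other entropies and larger alphabets}
\label{sec:extensions}

\subsection{Why no other symmetric entropy gives a stronger bound}

Any measure of uncertainty of a bit that is invariant under relabeling can
be written as $\Phi(H(p))$. Among smooth increasing $\Phi$, the analogue of
\eqref{eq:main} holds only when it follows from \eqref{eq:main} itself.

\begin{proposition}
\label{prop:entropies}
Let $\Phi$ be continuous and increasing on $[0,\log2]$, and twice
continuously differentiable in the interior. The inequality
\[
 \E\,\Phi(H(P))\ge\Phi\bigl(h((1-S)s\bar s)\bigr)
\]
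holds for every binary pair if and only if $\Phi$ is convex.
\end{proposition}

\begin{proof}
For convex $\Phi$, combine Jensen's inequality with Theorem~\ref{thm:main}.

Conversely, fix $0<s<1/2$ and put $t=s\bar s$. Let $Z$ be uniform and
$P=s\pm\varepsilon$. A test input $r$ produces the output probabilities
$\frac12(1\pm\varepsilon(r-s)/t)$. Thus, uniformly in $r$,
\[
 D(Q_Z\Vert P_Z)=\frac{\varepsilon^2(r-s)^2}{2t^2}\bigl(1+O(\varepsilon^2)\bigr).
\]
By \eqref{eq:pinsker} and its equality case,
$S=\varepsilon^2/(2t^2h'(t))+O(\varepsilon^4)$. Hence $h((1-S)t)$ and
$\E H(P)$ both equal $H(s)-\varepsilon^2/(2t)+O(\varepsilon^4)$. Taylor's
formula gives
\[
 \E\,\Phi(H(P))-\Phi\bigl(h((1-S)t)\bigr)
 =\tfrac12\Phi''(H(s))H'(s)^2\varepsilon^2+o(\varepsilon^2).
\]
The inequality therefore forces $\Phi''\ge0$ on $(0,\log2)$.
\end{proof}

\subsection{A bound for arbitrary finite alphabets}

Theorem~\ref{thm:main} needs a binary output: an erasure channel with
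erasure probability $1-\lambda\in(0,1)$ has $s^*=\lambda$ and mutual
information $\lambda H(s)>\Psi(s,\lambda)$. The next result gives a bound with
no restriction on either alphabet. Its extremal examples show that the binary
input is also needed.

\begin{theorem}
\label{thm:alphabets}
Let $W,Z$ take finitely many values, let $q_z=\Pr(Z=z)$, and suppose
$s^*(W;Z)\le\lambda$, where $0<\lambda\le1$. Then
\[
 I(W;Z)\le\sum_z\int_0^\infty
 \left[\bigl(1-q_z+q_ze^{-\lambda\theta}\bigr)^{1/\lambda}-e^{-q_z\theta}\right]
 \frac{d\theta}{\theta^2}.
\]
If $\lambda=1/n$ for an integer $n\ge1$, the bound is attained for every
output law $q$.
\end{theorem}

\begin{proof}
Put $Y_z=\Pr(Z=z\mid W)$, so that $\E Y_z=q_z$. For $x\ge0$,
\[
 x\log x=\int_0^\infty\bigl[e^{-\theta x}-1+x(1-e^{-\theta})\bigr]\frac{d\theta}{\theta^2},
\]
since both sides vanish at $0$ and $1$ and have second derivative $1/x$.
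Consequently,
\[
 I(W;Z)=\sum_z\bigl(\E[Y_z\log Y_z]-q_z\log q_z\bigr)
 =\sum_z\int_0^\infty\bigl[\E e^{-\theta Y_z}-e^{-q_z\theta}\bigr]\frac{d\theta}{\theta^2}.
\]
We bound the integrand by the usual duality between divergence and
exponential moments. Fix $z$ and $\theta$, let $Q_W$ have density
proportional to $e^{-\theta Y_z}$ with respect to $P_W$, and put $y=Q_Z(z)$.
Since $D(y\Vert q_z)\le D(Q_Z\Vert P_Z)\le\lambda D(Q_W\Vert P_W)$,
\begin{align*}
 \log\E e^{-\theta Y_z}
 &=-\theta y-D(Q_W\Vert P_W)\\
 &\le\frac1\lambda\bigl[-\lambda\theta y-D(y\Vert q_z)\bigr]
 \le\frac1\lambda\log\bigl(1-q_z+q_ze^{-\lambda\theta}\bigr).
\end{align*}
This proves the bound.

For $\lambda=1/n$, let $W=(Z_1,\dots,Z_n)$ consist of independent samples
from $q$, and let $Z=Z_J$ for an independent uniform index $J$. Convexity and
the chain rule give, for every $Q_W$,
\[
 D(Q_Z\Vert q)\le\frac1n\sum_{i=1}^nD(Q_{Z_i}\Vert q)\le\frac1nD(Q_W\Vert P_W).
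\]
Thus $s^*(W;Z)\le1/n$. Each $nY_z$ is binomial with parameters $(n,q_z)$,
so $\E e^{-\theta Y_z}=(1-q_z+q_ze^{-\theta/n})^n$ and equality holds.
\end{proof}

For $n=2$ and a uniform bit $Z$, we may replace $W$ by the ternary variable
$Z_1+Z_2$. This pair has $s^*\le1/2$ and $I(W;Z)=\frac12\log2>\phi(1/2)$.
Thus even \eqref{eq:guo} fails for three inputs and two outputs.

\section{Conclusion}
\label{sec:conclusion}

For each input law and each value of $s^*$, the most informative binary pair
is the one whose backward channel is symmetric, and its mutual information
is $\Psi(s,s^*)$. The DSBS is the member of this family with a uniform input.

The theorem applies to Boolean functions as follows. Let $(X^n,Y^n)$ be
drawn from a finite memoryless source $(X,Y)$, and put $\lambda=s^*(X;Y)$.
For binary-valued $f$ and $g$, tensorization and data
processing~\cite{allerton} give $s^*(f(X^n);g(Y^n))\le\lambda$. Since $\Psi$
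increases in its second argument,
\begin{equation}
 I\bigl(f(X^n);g(Y^n)\bigr)\le\Psi(s,\lambda),\qquad s=\Pr(f(X^n)=1).
 \label{eq:boolean}
\end{equation}
No smaller function of $(s,\lambda)$ works for all sources, even when $n=1$.
For instance, let $X=Y\oplus N$ for independent bits $Y,N$ of any biases.
Then \eqref{eq:boolean} gives $I(f(X^n);g(Y^n))\le I(X;Y)$ whenever
$f(X^n)$ has entropy at most that of $X$.

For a DSBS, Kramer and Saglam~\cite{kramer-saglam} bound the larger quantity
$I(f(X^n);Y^n)$ by $\lambda H(s)-4s\bar s(\lambda\log2-\phi(\lambda))$.
For two Boolean functions, \eqref{eq:boolean} is strictly better when
$s,\lambda\in(0,1)$ and $s\ne1/2$. Indeed,
$k(t)=h(\bar\lambda t)-\bar\lambda h(t)$ is strictly concave, because
$th''(t)$ is strictly increasing, and $k(0)=0$. Hence
\[
 \lambda H(s)-\Psi(s,\lambda)=k(s\bar s)>4s\bar s\,k(1/4)
 =4s\bar s\bigl(\lambda\log2-\phi(\lambda)\bigr).
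\]

Two questions remain. We have not determined the optimal bound in
Theorem~\ref{thm:alphabets} when $1/\lambda$ is not an integer. We have also
not solved the problem, raised in~\cite{guo}, of maximizing $I(W;Z)$ when
$s^*(W;Z)$ and $s^*(Z;W)$ are prescribed and unequal.

\appendix

\section{Scalar entropy calculations}
\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Put $m=\sqrt{1-4t}$. Differentiating $h(p\bar p)=H(p)$ once gives
\[
 h'(t)=\frac1m\log\frac{1+m}{1-m}=2\sum_{j\ge0}\frac{m^{2j}}{2j+1}.
\]
This is a power series in $1-4t$, so $h$ is smooth at $t=1/4$. It also shows
that $h'>0$ and $h'(0+)=\infty$. Differentiating the identity twice gives
\eqref{eq:ode}. Substituting the series into \eqref{eq:ode}, we find
\[
 -th''(t)=\sum_{j\ge0}\frac{2m^{2j}}{(2j+1)(2j+3)},\qquad
 2th'(t)=1-\sum_{j\ge0}\frac{2m^{2j+2}}{(2j+1)(2j+3)}.
\]
The remaining assertions follow because $m$ decreases with $t$.
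\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:divergence}]
We have $H'(p)=\log(\bar p/p)=(1-2p)h'(T)$. Concavity of $h$ gives
\begin{align*}
 D(r\Vert p)&=h(T)-h(t)+(1-2p)h'(T)(r-p)\\
 &\ge h'(T)\bigl[T-t+(1-2p)(r-p)\bigr]=h'(T)(r-p)^2,
\end{align*}
with equality when $t=T$. This proves \eqref{eq:pinsker}.

For \eqref{eq:product}, write
\[
 D(r\Vert p)=-h(t)-\tfrac12\log T+\bigl(r-\tfrac12\bigr)(1-2p)h'(T).
\]
Setting $r=p$ gives the identity
\begin{equation}
 2h(T)+\log T=-(1-4T)h'(T).
 \label{eq:h-identity}
\end{equation}
Replacing $r$ by $\bar r$ reverses the sign of the last term in
$D(r\Vert p)$. The right side of \eqref{eq:product} minus the left side is
therefore
\[
 \Delta(t,T)=h'(T)\left(t\log\frac tT-t+T\right)
 -\Bigl(h(t)+\tfrac12\log T\Bigr)^2+\tfrac14(1-4t)(1-4T)h'(T)^2.
\]
By \eqref{eq:h-identity}, both $\Delta$ and $\partial_t\Delta$ vanish at
$t=T$. It suffices to show that $\partial_t^2\Delta\ge0$ for
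$0<t,T\le1/4$; the case $t=0$ then follows by continuity. We compute
\begin{align*}
 \partial_t^2\Delta&=\frac{h'(T)}t-2h'(t)^2-\bigl(2h(t)+\log T\bigr)h''(t),\\
 \partial_T\partial_t^2\Delta&=\frac{Th''(T)-th''(t)}{tT}.
\end{align*}
By Lemma~\ref{lem:scalar}, the second expression has the sign of $T-t$.
For fixed $t$, the minimum of $\partial_t^2\Delta$ is thus attained at $T=t$.
By \eqref{eq:h-identity} and \eqref{eq:ode}, this minimum is
\[
 h'(t)\left[\frac1t-2h'(t)+(1-4t)h''(t)\right]=0.\qedhere
\]
\end{proof}

\section{Construction of the common tangent}
\label{app:tangent}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
The hypotheses imply $p_1<1$. Suppose first that $p_0>0$. On $[p_0,p_1]$,
let $\mu(\xi)$ be the mean of the probability density proportional to
$1/(x+\xi)$, and let $\mu_*$ be the mean of the density proportional to
$1/(x\bar x)$.

Since $1/\bar x$ is strictly increasing, $\mu(0)<\mu_*$. If $x<y$ and
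$x+y=p_0+p_1<1$, then $x\bar x<y\bar y$. Pairing such points shows that
\[
 \mu_*<\frac{p_0+p_1}2=\lim_{\xi\to\infty}\mu(\xi).
\]
By continuity, some $\xi>0$ has $\mu(\xi)=\mu_*$. Choose $a>0$ so that
$a/(x+\xi)$ and $1/(x\bar x)$ have equal integrals over $[p_0,p_1]$.
By \eqref{eq:F-curvature},
\[
 \int_{p_0}^{p_1}F''(x)\,dx=\int_{p_0}^{p_1}xF''(x)\,dx=0.
\]
The tangents to $F$ at $p_0$ and $p_1$ therefore coincide. Call this line $L$.

By Rolle's theorem, $(F-L)'$ vanishes at some $z\in(p_0,p_1)$, as well as at
$p_0$ and $p_1$. Hence $F''$ has a zero in each of $(p_0,z)$ and $(z,p_1)$.
It has the sign of the concave quadratic $ax\bar x-x-\xi$, so its successive
signs on $(0,1)$ are $-,+,-$. The successive signs of $(F-L)'$ are then
$+,-,+,-$, with changes at $p_0,z,p_1$. This proves $F\le L$.

If $p_0=0$, take $\xi=0$ and $a=-(\log\bar p_1)/p_1$. Then
$F(x)=(a-1)x\log x-\bar x\log\bar x$, and
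\[
 \frac d{dx}\frac{F(x)}x=\frac1x\left(a+\frac{\log\bar x}x\right).
\]
The function $-(\log\bar x)/x$ is strictly increasing, so $F(x)/x$ is maximal
at $x=p_1$. Since $F(0)=0$, the line $L(x)=xF(p_1)/p_1$ has the required
properties.
\end{proof}

\section{Calculations for the moment identities}
\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Taylor's formula gives $M_0(p,r)=D(r\Vert p)$.

\smallskip\noindent(i)
Let $r=r(p)$ and substitute $x=p+p\bar p/(z+\xi+p)$. As $z$ increases from
$0$ to $\infty$, the variable $x$ decreases from $r$ to $p$, and
\[
 \frac{dx}{x\bar x}=-\frac{dz}{(z+\xi)(z+\xi+1)},\qquad
 r-x=\frac{(r-p)z}{z+\xi+p}.
\]
Thus
\[
 M_j(p,r)=(r-p)(p\bar p)^j\int_0^\infty
 \frac{z\,dz}{(z+\xi)(z+\xi+1)(z+\xi+p)^{j+1}}.
\]
The case $j=0$, together with \eqref{eq:r-and-w}, proves
\eqref{eq:w-integral}. Differentiating under that integral gives
\[
 w^{(j)}(p)=\frac{(-1)^jj!\,M_j(p,r)}{(r-p)(p\bar p)^j},
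\]
and the three identities follow.

\smallskip\noindent(ii)
Put $m=1-2\delta$ and evaluate the moments at $(\delta,\bar\delta)$.
Equality in \eqref{eq:pinsker} gives $M_0=m^2h'(T)$. The integrand of $M_1$
is symmetric about $1/2$, so $M_2=mM_1/2$. Since
$x\bar x=T+m(x-\delta)-(x-\delta)^2$, we also have
\[
 TM_j+mM_{j+1}-M_{j+2}=\frac{m^{j+2}}{(j+1)(j+2)}.
\]
Taking $j=0,1$ and using \eqref{eq:ode} gives
\[
 M_1=m\bigl(1-2Th'(T)\bigr)=-m^3Th''(T),\qquad
 M_3=\left(T+\frac{m^2}2\right)M_1-\frac{m^3}6.
\]
Hence $\chi(\delta,\bar\delta)=mM_0/M_1=\chi_0(T)$, which proves the first
two identities. Finally,
\[
 \omega(\delta,\bar\delta)=\frac{6M_3}{m^2M_1}
 =3+\frac{6T}{m^2}+\frac1{m^2Th''(T)}.
\]
Differentiating \eqref{eq:ode} gives $m^2h'''(T)=6h''(T)+T^{-2}$, so the last
expression is $\omega_0(T)$.

\smallskip\noindent(iii)
For $r<1$, we have $\partial_rM_j=\int_p^r(x-p)^j\,dx/(x\bar x)$. Thus
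$\partial_rM_1/\partial_rM_0$ is the mean of $x-p$ under the density
proportional to $1/(x\bar x)$ on $(p,r)$. Reweighting by the decreasing
function $r-x$ strictly lowers this mean, to $M_1/M_0$. Therefore
$\partial_r(M_1/M_0)>0$. Continuity extends the conclusion to $r=1$.
\end{proof}

\end{document}
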